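\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\SS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\s}{{\rm s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Convergence in perimeter and in energy]{Steiner symmetrization converges in perimeter and in energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perimeters converge along every universal sequence of Steiner symmetrizations. Almost every sequence turns all bounded measurable sets of positive volume into Lipschitz domains that tend to a ball in Lipschitz norm. A Sobolev function can be brought to its symmetric decreasing rearrangement in $W^{1,p}$, with any countable dense set of directions, exactly when it is co-area regular.
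\end{abstract}

\maketitle

\section*{Introduction and background}

Let $E\subseteq\RR^n$, $n\ge2$, be a measurable set of finite volume $|E|$, and let $u$ be a unit vector. On each line parallel to $u$, replace the section of $E$ by the interval of equal length whose midpoint lies in $u^\perp$. These intervals make up the {\em Steiner symmetral} $\s_uE$. A nonnegative function $f$ is symmetrized by applying $\s_u$ to its level sets $\{f>t\}$. Write $E^*$ for the centered ball with the volume of $E$, and $f^*$ for the function with level sets $\{f>t\}^*$. Given a sequence of directions $(u_m)$, put
$$E_m=\s_{u_m}\cdots\s_{u_1}E,\qquad f_m=\s_{u_m}\cdots\s_{u_1}f.$$
The sequence is {\em universal} \cite{CD} if each of its tails takes every convex body $K$ to $K^*$ in the Hausdorff metric.

Much is known about when $E_m$ tends to $E^*$. Independent uniform directions work almost surely \cite{Mani,VS1,Volcic,BF}. Bianchi, Klain, Lutwak, Yang and Zhang \cite{BKLYZ} showed that a convex body can be rounded with directions from any dense set, though not in an arbitrary order. Klain \cite{Klain} found universal sequences with finitely many distinct terms, and Bianchi, Gardner and Gronchi \cite{BGG} proved that universal sequences round all compact sets. Rates of convergence are studied in \cite{Klartag,BF}, and convergence up to rotations in \cite{BBGV,Ulivelli}.

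These theorems concern the Hausdorff and $L^p$ distances. Perimeter and Dirichlet energy, the quantities for which symmetrization is most often used, are only lower semicontinuous in those distances. Without convexity, ever finer wrinkles might keep part of the perimeter or the energy forever. Does the process really bring these quantities down to their values at $E^*$ and $f^*$?

For sets, Burchard and Chambers \cite{BC} proved that $n$ symmetrizations in independent directions give every compact set finite perimeter. We show that the perimeter goes all the way down.

\begin{theorem}\label{T1}
Let $(u_m)$ be universal. If $E$ has finite volume, and is bounded or has finite perimeter, then $\Per(E_m)\to\Per(E^*)$.
\end{theorem}

For typical sequences the wrinkles disappear uniformly. Call $(u_m)$ {\em rich} if every finite list of directions is approximated arbitrarily well by blocks of consecutive terms, a condition of the kind used by Van Schaftingen \cite{VS1}. Almost every sequence is rich, and every countable dense set has a rich ordering. Let $B$ be the unit ball. A set $E$ is {\em star-shaped with respect to $rB$} if $\lambda E+(1-\lambda)rB\subseteq E$ for $0<\lambda<1$.

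\begin{theorem}\label{T2}
Let $(u_m)$ be rich, let $r_0\ge1$, and let $0<\eps<1$. There is an $m_0$ with the following property. For every measurable $E\subseteq r_0B$ with $|E|=|B|$ and every $m\ge m_0$, the set $E_m$ is, up to a null set, contained in $(1+\eps)B$ and star-shaped with respect to $(1-\eps)B$.
\end{theorem}

Such a set is a Lipschitz domain, and its radial function $\varrho$ satisfies $|\nabla\varrho|\le\varrho\sqrt{\varrho^2/(1-\eps)^2-1}$. Hence the radial functions of the $E_m$ tend to $1$ in $W^{1,\infty}(\SS^{n-1})$. Steiner symmetrization was known to preserve star-shapedness with respect to a ball (see \cite{MSY}). Theorem~\ref{T2} says that it also creates this property, starting from no regularity at all.

For functions there is a real obstruction. Let $0\le f\in W^{1,p}(\RR^n)$, where $1\le p<\infty$. Split the distribution of $f$ on $(0,\infty)$ into two parts,
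$$c_f(I)=|\{f\in I,\ \nabla f=0\}|,\qquad \int_Iw_f(t)\,dt=|\{f\in I,\ \nabla f\ne0\}|.$$
Almgren and Lieb \cite{AL} call $f$ {\em co-area regular} if the measure $c_f$ is singular. They proved that $f\mapsto f^*$ is continuous in $W^{1,p}$ at exactly these functions, and that the regular and the irregular functions are both dense. Burchard \cite{Bu} then proved that $\s_u$ is continuous everywhere. She concluded that the symmetrals $f_m$, which can always be made to converge weakly to $f^*$, cannot always be made to converge strongly. This leaves the question of which functions do allow strong convergence, and how much energy stays trapped in the others. Put
$$\beta(t)=\Per(\{f^*>t\}),\qquad \mathcal I_p(f)=\int_0^{\|f\|_\infty}\beta(t)^p\,w_f(t)^{1-p}\,dt.$$

\begin{theorem}\label{T3}
Let $0\le f\in W^{1,p}(\RR^n)$, $1\le p<\infty$, and let $\Omega\subseteq\SS^{n-1}$ be countable and dense. The following are equivalent:
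\begin{enumerate}
\item[(a)] $f$ is co-area regular;
\item[(b)] $f_m\to f^*$ in $W^{1,p}$ for some sequence of directions;
\item[(c)] $f_m\to f^*$ in $W^{1,p}$ for some ordering of $\Omega$.
\end{enumerate}
If the sets $\{f>t\}$, $t>0$, are bounded, these are also equivalent to
\begin{enumerate}
\item[(d)] $f_m\to f^*$ in $W^{1,p}$ for almost every sequence of directions.
\end{enumerate}
Whether or not $f$ is regular, $\|\nabla f_m\|_p^p\ge\mathcal I_p(f)$ for every sequence. Moreover, $\|\nabla f_m\|_p^p\to\mathcal I_p(f)$ for some ordering of $\Omega$, and for almost every sequence if the level sets are bounded.
\end{theorem}

That (b) implies (a) is essentially Burchard's result. The converse statements are new. The ordering in (c) and the exceptional sequences in (d) may depend on $f$.

Section~\ref{S1} describes the obstruction. Sections~\ref{S2} and~\ref{S3} prove Theorems~\ref{T1} and~\ref{T2}, and Section~\ref{S4} uses both to prove Theorem~\ref{T3}.

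We write $\HH$ for $(n-1)$-dimensional Hausdorff measure, $\kappa_n$ for $|B|$, $\partial^*E$ for the reduced boundary, and $\nu$ for its outer normal. The projection onto $u^\perp$ is $P_u$, and the reflection in $u^\perp$ is $R_u$. Standard facts about sets of finite perimeter are in \cite{AFP}. We use the following facts about symmetrization.

\begin{itemize}
\item The map $\s_u$ preserves inclusions, commutes with truncation of functions, and does not increase $L^p$ distances or perimeter. For compact sets, $\s_uK+\s_uL\subseteq\s_u(K+L)$.
\item (P\'olya--Szeg\H{o}; see \cite{Bu,CF}.) If $\Phi\ge0$ is convex and $\Phi(0)=0$, then $\int\Phi(|\nabla\s_uf|)\le\int\Phi(|\nabla f|)$.
\item (\cite{Bu}.) The map $\s_u$ is continuous on the nonnegative functions in $W^{1,p}(\RR^n)$, $1\le p<\infty$. Conjugating by rotations shows that $\s_uf$ is jointly continuous in $u$ and $f$.
\item (\cite{BGG}.) Along a universal sequence, $K_m\to K^*$ in the Hausdorff metric for every compact $K\ne\emptyset$. By approximation, $E_m\to E^*$ in $L^1$ if $|E|<\infty$, and $f_m\to f^*$ in $L^p$ if $0\le f\in L^p$.
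\end{itemize}
Rich sequences are universal. Indeed, the convex bodies of a given positive volume inside a given ball form a compact family. A long initial block of one universal sequence, and every small perturbation of that block, therefore brings all of them close to the ball.

\section{Not every function can be reached}\label{S1}

Let $0\le f\in W^{1,p}(\RR^n)$. For almost every $t>0$ the set $\{f>t\}$ has finite perimeter. Put $\Sigma_t=\partial^*\{f>t\}$. At $\HH$-almost every point of $\Sigma_t$ we have $f=t$, $\nabla f\neq0$ and $\nu=-\nabla f/|\nabla f|$. With $v=1/|\nabla f|$, the co-area formula reads
\begin{equation}\label{coarea}
\int_{\{\nabla f\ne0\}}\varphi\,dx=\int_0^\infty\!\int_{\Sigma_t}\varphi\,v\,d\HH\,dt .
\end{equation}
In particular $w_f(t)=\int_{\Sigma_t}v\,d\HH$.

Fix $u$ and write $x=y+su$ with $y\in u^\perp$. Let $X=X(y,t)$ be the set $\Sigma_t\cap(y+\RR u)$. For almost every $(y,t)$, the section of $\{f>t\}$ by this line is a finite union of bounded intervals, $X$ is the set of their endpoints, and $\partial_uf\ne0$ on $X$. The area formula gives
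\begin{equation}\label{area}
\int_{\Sigma_t\cap\{\nu\cdot u\ne0\}}\varphi\,v\,d\HH=\int_{u^\perp}\sum_{X}\frac{\varphi}{|\partial_uf|}\,dy .
\end{equation}
Primes will refer to $f'=\s_uf$. The set $X'$ is empty when $X$ is, and otherwise consists of two mirror points. Call $u$ {\em generic} for $f$ if $\{\partial_uf=0,\ \nabla f\ne0\}$ is a null set. By Fubini's theorem, almost every $u$ is generic.

The next lemma belongs to the analysis of critical sets in \cite{Bu,CF}. We give a short proof from Alberti's theorem \cite{Alberti}, which says that the singular part of the derivative of a vector-valued $BV$ function has a density of rank one.

\begin{lemma}\label{inv}
For every $u$ we have $c_{f'}=c_f$ and $w_{f'}=w_f$. If $u$ is generic for $f$, it is generic for $f'$. For almost every $(y,t)$,
\begin{equation}\label{sum}
\sum_{X'}\frac{(\nabla_yf',1)}{|\partial_uf'|}=\sum_{X}\frac{(\nabla_yf,1)}{|\partial_uf|}.
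\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma(x)=(y,f(x))$ on $\{f>0\}$. For a bounded continuous function $\varphi$ on $\RR$, let $F_\varphi(y,t)=\int\varphi(s)1_{\{f(y+su)>t\}}\,ds$. Integration by parts shows that $F_\varphi$ is locally of bounded variation on $u^\perp\times(0,\infty)$, and that $DF_\varphi$ is the push-forward
$$DF_\varphi=\Gamma_\#\big(\varphi(s)\,(\nabla_yf,-1)\,dx\big).$$
By \eqref{coarea} and \eqref{area}, the set $\{\partial_uf\ne0\}$ contributes an absolutely continuous measure. The set $Z=\{f>0,\ \partial_uf=0\}$ contributes a singular measure, because the critical values of an absolutely continuous function of one variable form a null set.

The section length $F=F_1$ is the same for $f$ and $f'$. Comparing the absolutely continuous parts of $DF$ gives \eqref{sum}. The singular part has the form $(a,-1)\lambda$, where $\lambda=\Gamma_\#(1_Z\,dx)$. By Alberti's theorem for the pair $(F,F_\varphi)$, the singular part of $DF_\varphi$ is parallel to $(a,-1)$. This means that
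$$\Gamma_\#\big(\varphi(s)(\nabla_yf-a\circ\Gamma)1_Z\,dx\big)=0.$$
Test against products of a function of $y$ and a function of $t$, and let $\varphi$ vary. It follows that $\nabla_yf=a\circ\Gamma$ almost everywhere on $Z$.

Thus $\Gamma$ carries Lebesgue measure on $\{f>0,\ \nabla f=0\}$ to $1_{\{a=0\}}\lambda$, and Lebesgue measure on $\{\partial_uf=0,\ \nabla f\neq0\}$ to $1_{\{a\neq0\}}\lambda$. Both measures are determined by $F$. Finally, $w_f$ is determined by $c_f$ and the distribution of $f$.
\end{proof}

The measure $c_{f^*}$ is singular, again by the fact about critical values in one variable. So $f$ is co-area regular exactly when $w_f=w_{f^*}$ almost everywhere.

Suppose that $f_m\to f^*$ in $W^{1,p}$, and let $I\subseteq(0,\infty)$ be compact. For each $\eps>0$, the set $\{f_m\in I,\ \nabla f_m=0\}$ lies, apart from a set whose measure tends to $0$, in $\{{\rm dist}(f^*,I)\le\eps,\ |\nabla f^*|\le\eps\}$. By Lemma~\ref{inv} its measure is $c_f(I)$. Hence $c_f\le c_{f^*}$, and $c_f$ is singular. This proves that (b) implies (a) in Theorem~\ref{T3}.

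The lower bound in that theorem also follows. On the reduced boundary of $\{f_m>t\}$, H\"older's inequality, the isoperimetric inequality and Lemma~\ref{inv} give $\int v^{1-p}\,d\HH\ge\beta(t)^pw_f(t)^{1-p}$. Integrating in $t$ yields $\|\nabla f_m\|_p^p\ge\mathcal I_p(f)$.

\section{The perimeter always converges}\label{S2}

Let $(u_m)$ be universal. We first deal with bounded sets of infinite perimeter, by a variant of the argument in \cite{BC}. Put $|D_wE|=\sup_{s>0}|E\triangle(E+sw)|/s$. This is the variation of $1_E$ in the direction $w$, and it is subadditive in $w$. Since $\s_u(E+w)=\s_uE+P_uw$, we have $|D_{P_uw}\s_uE|\le|D_wE|$. If $E\subseteq r_0B$, then also $|D_u\s_uE|\le2\kappa_{n-1}r_0^{n-1}$. By induction, $|D_{u_j}E_m|\le2m\kappa_{n-1}r_0^{n-1}$ for $j\le m$. The $u_j$ span $\RR^n$, for otherwise some ball not centered at the origin would never move. Therefore
\begin{equation}\label{bdd}
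\sup_{E\subseteq r_0B}\Per(E_m)<\infty\quad\text{for large }m .
\end{equation}

We may now assume that $\Per(E)<\infty$ and $E^*=B$. The perimeters $\Per(E_m)$ decrease to a limit $P_\infty\ge n\kappa_n$. Let $A_m\subseteq u_m^\perp$ be the {\em shadow} of $E_m$, that is, the set of $y$ for which $y+\RR u_m$ meets $E_m$ in positive length. We estimate $\HH(A_m)$ from both sides.

For an origin-symmetric convex body $L$ with support function $h_L$, put $\Per_L(E)=\int_{\partial^*E}h_L(\nu)\,d\HH$. We need the known inequality
\begin{equation}\label{aniso}
\Per_{\s_uL}(\s_uE)\le\Per_L(E)
\end{equation}
(compare \cite{VS2}). If $E$ is a smooth compact domain, the right side is the limit of $(|E+\delta L|-|E|)/\delta$ as $\delta\to0$. The left side is at most the lower limit of the corresponding quotient for $\s_uE$ and $\s_uL$. So \eqref{aniso} follows from $\s_uE+\delta\s_uL\subseteq\s_u(E+\delta L)$. The general case follows by smooth approximation and lower semicontinuity.

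Fix $m$ and $\delta>0$, and take $L=B+\delta[-u_m,u_m]$. Almost every line parallel to $u_m$ meets $\partial^*E_m$ twice if it passes through $A_m$, and misses it otherwise. Hence $\Per_L(E_m)=\Per(E_m)+2\delta\HH(A_m)$. Now symmetrize both $E_m$ and $L$ in the directions $u_{m+1},u_{m+2},\dots$ The symmetrals of $L$ tend to the centered ball of volume $\kappa_n+2\delta\kappa_{n-1}$, so \eqref{aniso} gives
$$\Per(E_m)+2\delta\HH(A_m)\ge\Big(1+\frac{2\delta\kappa_{n-1}}{\kappa_n}\Big)^{1/n}P_\infty .$$
Letting $m\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{lower}
\liminf_{m\to\infty}\HH(A_m)\ge\frac{\kappa_{n-1}}{n\kappa_n}\,P_\infty .
\end{equation}

For the upper estimate, fix $r>1$. There is a function $g\in W^{1,1}(\RR^n)$ with $0\le g\le1$, $g=1$ almost everywhere on $E$, and $|\{g>0\}|\le|rB|$. To construct it, let $d_\delta(x)$ be the proportion of the ball $x+\delta B$ that lies in $E$. Then $d_\delta\in W^{1,1}$, and $|\{d_\delta>1/4\}|\to|E|$ as $\delta\to0$. Each density point $x$ of $E$ with $d_\delta(x)<1/2$ is the center of a smaller ball that is exactly half filled by $E$. By the relative isoperimetric inequality and Vitali's covering lemma, these points are covered by balls of radii $r_j\le5\delta$ with $\sum r_j^{n-1}\le C_n\Per(E)$. Let $b_j$ equal $1$ on the $j$th ball and decrease linearly to $0$ on its double. For small $\delta$, the function $g=\min\{1,(4d_\delta-1)_++\sum b_j\}$ has the required properties.

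We have $g_m\ge1_{E_m}$ and $g_m\to g^*$ in $L^1$. So the measure of $G_m=\{g_m>1/2\}\setminus rB$ tends to $0$. For almost every $y\in A_m\setminus rB$, the function $g_m$ rises from $1/2$ to $1$ and falls back along the line $y+\RR u_m$, and it does so inside $G_m$. By the P\'olya--Szeg\H{o} inequality, for every $\Lambda>0$,
$$\HH(A_m\setminus rB)\le\int_{G_m}|\nabla g_m|\le\Lambda|G_m|+\int(|\nabla g|-\Lambda)_+ .$$
Let $m\to\infty$, then $\Lambda\to\infty$, and then $r\to1$. We find that $\limsup\HH(A_m)\le\kappa_{n-1}$. Together with \eqref{lower}, this gives $P_\infty\le n\kappa_n$ and proves Theorem~\ref{T1}.

\section{Rough sets become Lipschitz}\label{S3}

In this section each set is identified with the set of its density points. Let $\rho(E)$ be the largest $r>0$ for which $E$ is star-shaped with respect to $rB$, or $0$ if there is none. The one-dimensional Brunn--Minkowski inequality gives $\rho(\s_uE)\ge\rho(E)$. For bounded $E$ and $r>0$, we have $\rho(E)\ge r$ exactly when $E$ has finite perimeter and $z\cdot\nu(z)\ge r$ almost everywhere on $\partial^*E$.

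Call a vector $\tau$ {\em outward} for $E$ in an open set $U$ if $\partial_\tau1_E\le0$ in $U$ in the sense of distributions. This is a local property, and the outward vectors form a convex cone. If $U$ is convex, $\tau$ is outward exactly when $z-t\tau\in E$ whenever $z\in E$, $t>0$, and both points lie in $U$. Clearly $\pm u$ is outward for $\s_uE$ in $\{\pm z\cdot u>0\}$. The next lemma describes how other outward vectors are passed on.

\begin{lemma}\label{transport}
Let $C=Q+\RR u$, where $Q$ is convex and open in $u^\perp$, and put $C_\pm=C\cap\{\pm z\cdot u>0\}$. Suppose that $\tau-\tilde\tau\in\RR u$, and put $\hat\tau=\frac12(\tau+R_u\tilde\tau)$.
\begin{enumerate}
\item[(i)] If $\tau$ and $\tilde\tau$ are outward for $E$ in $C$, then $\hat\tau$ is outward for $\s_uE$ in $C$.
\item[(ii)] Suppose that $E\supseteq C\cap\{|z\cdot u|<h\}$ for some $h>0$, that $\tau$ is outward for $E$ in $C_+$, and that $\tilde\tau$ is outward for $E$ in $C_-$. Then $\hat\tau$ is outward for $\s_uE$ in $C_+$.
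\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\xi+au$ and $\tilde\tau=\xi+\tilde au$ with $\xi\in u^\perp$, so that $\hat\tau=\xi+\frac12(a-\tilde a)u$. Let $E_y\subseteq\RR$ be the section of $E$ over $y$, and $F(y)$ its length. Take $t>0$ small and $y,\,y-t\xi\in Q$.

In case (i), $E_{y-t\xi}$ contains $E_y-tb$ for every $b$ between $a$ and $\tilde a$. Hence $F(y-t\xi)\ge F(y)+t|a-\tilde a|$ whenever $F(y)>0$.

In case (ii), write $F=F_++F_-$ for the lengths in $C_+$ and $C_-$. Then $F_+(y-t\xi)\ge F_+(y)-ta$ and $F_-(y-t\xi)\ge F_-(y)+t\tilde a$. Hence $F(y-t\xi)\ge F(y)-t(a-\tilde a)$.

Both claims follow, since $\s_uE=\{y+su:|s|<F(y)/2\}$.
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis, and $z_j=z\cdot e_j$.

\begin{lemma}\label{frame}
Let $u^i_j\to e_j$ as $i\to\infty$, for $j=1,\dots,n$. There are vectors $\tau^i_j\to e_j$ with the following property. Given $\delta>0$, for all large $i$ and all $E\subseteq r_0B$, the vector $\pm\tau_j^i$ is outward for $\s_{u_n^i}\cdots\s_{u_1^i}E$ in $\{\pm z_j>\delta\}$.
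\end{lemma}

\begin{proof}
All the symmetrals lie in $r_0B$, and every vector is outward outside this ball. For large $i$, after the $j$th step, $\pm u_j^i$ is outward in $\{\pm z_j>\delta/n\}$. Along a chord of $r_0B$ parallel to any later direction, $z_j$ varies by less than $\delta/2n$. Apply Lemma~\ref{transport}(i) with $\tilde\tau=\tau$ to thin cylinders around such chords. Each later step then projects the outward vector and raises the threshold by at most $\delta/n$. So we can take $\tau^i_j=P_{u^i_n}\cdots P_{u^i_{j+1}}u^i_j$.
\end{proof}

Fix a rich sequence $(u_m)$, and let $\mathcal E$ be the class of sets in Theorem~\ref{T2}. Note that the blocks approximating a given list occur arbitrarily late in the sequence.

\begin{lemma}\label{shell}
For each $\eta>0$ and all large $m$, we have $(1-\eta)B\subseteq E_m\subseteq(1+\eta)B$ for every $E\in\mathcal E$.
\end{lemma}

\begin{proof}
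By \eqref{bdd}, for large $m$ the sets $E_m$, $E\in\mathcal E$, form a precompact family in $L^1$. Symmetrization is a contraction, so $E_m\to B$ in $L^1$ uniformly on $\mathcal E$.

Fix a small $\delta>0$, and put $D_\delta=\{z:|z_j|\ge\delta\text{ for all }j\}$. Choose a late time $k$ that ends a block very close to $e_1,\dots,e_n$, and use Lemma~\ref{frame} with $\delta/2$. If $z\in E_k\cap D_\delta$ and $|z|\ge1+\delta$, then $E_k\setminus B$ contains the parallelepiped of points
$$z-\sum_jt_j\,{\rm sign}(z_j)\,\tau^i_j,\qquad 0\le t_j\le\delta/4n.$$
If $z\in D_\delta\setminus E_k$ and $|z|\le1-\delta$, the opposite parallelepiped lies in $B\setminus E_k$. Both alternatives contradict the uniform $L^1$ convergence. So $K+\delta B\subseteq E_k\subseteq L$ for all $E\in\mathcal E$, where
$$K=(1-2\delta)B\cap D_{2\delta},\qquad L=(1+\delta)B\cup(r_0B\setminus\inte D_\delta).$$

These two sets are compact, and their volumes tend to $|B|$ as $\delta\to0$. Let $K'$ and $L'$ be their symmetrals in the directions $u_{k+1},\dots,u_m$. Then $K'+\delta B\subseteq E_m\subseteq L'$. For large $m$, the Hausdorff convergence gives $K^*\subseteq K'+\delta B$ and $L'\subseteq L^*+\delta B$.
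\end{proof}

Call a sequence of sets $(E^i)$ {\em round} if $(1-\eta_i)B\subseteq E^i\subseteq(1+\eta_i)B$ with $\eta_i\to0$. For $x\in\SS^{n-1}$, let $T(x)$ be the set of vectors $\tau$ for which there are a neighborhood $U$ of $x$ and vectors $\tau^i\to\tau$ such that $\tau^i$ is outward for $E^i$ in $U$ for all large $i$. This is a convex cone. It is related to $\rho$ as follows.

\begin{enumerate}
\item[(A)] If $\liminf\rho(E^i)\ge r>0$, then $x-q\in\inte T(x)$ whenever $|q|<r$.
\item[(B)] If $r\ge0$ and $x-rB\subseteq\inte T(x)$ for every $x$, then $\liminf\rho(E^i)>r$.
\end{enumerate}

For (A), note that $\tau\cdot\nu(z)\ge\rho(E^i)-|\tau-z|$ on $\partial^*E^i$. For (B), fix $x$ and choose a polytope with vertices in $T(x)$ that contains $x-(r+3\delta)B$ for some $\delta>0$. For large $i$, all vectors in $x-(r+2\delta)B$ are outward in a fixed neighborhood of $x$. Hence $E^i$ has locally finite perimeter there, and $z\cdot\nu(z)\ge r+\delta$ near $x$. Finitely many such neighborhoods cover $\partial E^i$ for large $i$.

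To {\em apply} a direction $u$ to a round sequence will mean to pass to $(\s_{u^i}E^i)$, where $u^i\to u$ is arbitrary. The new sequence is round. Denote its cones by $T'(x)$.

\begin{lemma}\label{rules}
Let $x\in\SS^{n-1}$ and $\tilde x=R_ux$.
\begin{enumerate}
\item[(i)] $(x\cdot u)u\in T'(x)$.
\item[(ii)] If $x\cdot u=0$, then $P_uT(x)\subseteq T'(x)$.
\item[(iii)] If $T(x)-T(\tilde x)+\RR u=\RR^n$, then $\frac12(\tau+R_u\tilde\tau)\in T'(x)$ for all $\tau\in T(x)$ and $\tilde\tau\in T(\tilde x)$ with $\tau-\tilde\tau\in\RR u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For the rest we may assume that $x\cdot u\ge0$. Take a cylinder of small fixed radius around the line $x+\RR u^i$. For large $i$, the function $1_{E^i}$ is locally constant in this cylinder outside prescribed neighborhoods of $x$ and $\tilde x$. So vectors that are outward in those neighborhoods satisfy the hypotheses of Lemma~\ref{transport}(i) if $x\cdot u=0$, and of Lemma~\ref{transport}(ii) if $x\cdot u>0$, provided that their difference lies in $\RR u^i$. Taking the two vectors equal proves (ii).

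For (iii) we must correct the approximating vectors $\tau^i$ and $\tilde\tau^i$, for which we know only that $P_{u^i}(\tau^i-\tilde\tau^i)\to0$. By hypothesis, there are finitely many pairs $(\tau_l,\tilde\tau_l)\in T(x)\times T(\tilde x)$ such that the convex hull of the vectors $P_u(\tau_l-\tilde\tau_l)$ is a neighborhood of $0$ in $u^\perp$. The convex hull of the vectors $P_{u^i}(\tau^i_l-\tilde\tau^i_l)$ then contains a centered ball of fixed radius in $(u^i)^\perp$. Adding to $(\tau^i,\tilde\tau^i)$ a nonnegative combination of the pairs $(\tau^i_l,\tilde\tau^i_l)$, with coefficients tending to $0$, cancels the error.
\end{proof}

Nearly orthogonal directions produce a full cone of outward vectors only away from the coordinate hyperplanes. A dimension count removes the exceptional points.

\begin{lemma}\label{create}
There is a list of $2n-1$ directions whose application to any round sequence gives one with $\liminf\rho(E^i)>0$.
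\end{lemma}

\begin{proof}
Consider finite families of pairs of subspaces $\{0\}\ne V\subseteq W$. We agree to replace $V$ by $\RR^n$ whenever $W=\RR^n$, and we call this pair {\em full}. A family has {\em order $j$} if $\dim W-\dim V\ge j$ for each of its pairs that is not full. It {\em controls} a round sequence if for every $x\in\SS^{n-1}$ it has a pair such that $x\in V$ and $T(x)$ contains a neighborhood of $x$ in $W$.

First apply $e_1,\dots,e_n$. By Lemma~\ref{frame}, the result is controlled by the pairs $(V,V)$ of coordinate subspaces, a family of order $0$. We show that one more direction, depending only on the family, raises the order from $j$ to $j+1$. After $n-1$ such steps all pairs are full, and (B) with $r=0$ completes the proof.

Choose $u$ outside all proper subspaces of the form $W$, $V^\perp$ or $V+\tilde V$, where $(V,W)$ and $(\tilde V,\tilde W)$ run through the family. Require also that $V+R_u\tilde V=\RR^n$ whenever $V+\tilde V=\RR^n$. This last requirement holds for $u\in\tilde V$, so it fails only on a proper algebraic subset. Thus almost every $u$ will do.

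Let $x$ have the pair $(V,W)$. If $x\cdot u=0$ and the pair is not full, Lemma~\ref{rules}(ii) gives the new pair $(V\cap u^\perp,P_uW)$. The first dimension has dropped by one, and the second is unchanged.

In all other cases, let $(\tilde V,\tilde W)$ be a pair for $\tilde x=R_ux$. Either $V=\RR^n$, or $V+\tilde V$ contains the nonzero multiple $x-\tilde x$ of $u$. So $V+\tilde V=\RR^n$, and hence $W+\tilde W=\RR^n$. It follows that $T(x)-T(\tilde x)$ is a neighborhood of $x-\tilde x$, and Lemma~\ref{rules}(iii) applies. The space
$$Y=\{(\tau,\tilde\tau)\in W\times\tilde W:\tau-\tilde\tau\in\RR u\}$$
has dimension $\dim W+\dim\tilde W-n+1$. The linear map $(\tau,\tilde\tau)\mapsto\frac12(\tau+R_u\tilde\tau)$ sends $(x,\tilde x)$ to $x$. Therefore $T'(x)$ contains a neighborhood of $x$ in the image $W'$ of $Y$.

Put $V'=V\cap R_u\tilde V$. Then $x\in V'\subseteq W'$ and $\dim V'=\dim V+\dim\tilde V-n$. If both old pairs are full, then $W'=\RR^n$. Otherwise $(u,u)\notin Y$, so the map is injective on $Y$, and
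$$\dim W'-\dim V'=(\dim W-\dim V)+(\dim\tilde W-\dim\tilde V)+1\ge j+1.\qedhere$$
\end{proof}

\begin{lemma}\label{improve}
For each $0<r<1$ there is a finite list of directions whose application to any round sequence with $\liminf\rho(E^i)\ge r$ gives one with $\liminf\rho(E^i)>r$.
\end{lemma}

\begin{proof}
Let $O(x)$ be the open circular cone spanned by the vectors $x-q$ with $|q|<r$. By (A), $O(x)\subseteq\inte T(x)$ at every stage. In particular, Lemma~\ref{rules}(iii) always applies. The boundary rays of $O(x)$ are spanned by the vectors $\tau_0=x-r\omega$, where $\omega$ is a unit vector with $x\cdot\omega=r$, and $\omega$ is the inner normal of $O(x)$ at $\tau_0$. Call such a pair $(x,\omega)$ {\em strict} if $\tau_0\in\inte T(x)$. By (B), it suffices to make all pairs strict.

We claim that $(x,\omega)$ is strict after $u$ is applied in each of three cases:
\begin{enumerate}
\item $(x\cdot u)(\omega\cdot u)<0$;
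\item $\omega\cdot u\ne0$, and $(x,\omega)$ was strict before;
\item both $(x,\omega)$ and $(R_ux,R_u\omega)$ were strict before.
\end{enumerate}
In the first case, $\tau_0-\delta(x\cdot u)u\in O(x)$ for small $\delta>0$, and we use Lemma~\ref{rules}(i). In the second, $u$ is transversal to $\partial O(x)$ at $\tau_0$. So for every $\tau$ near $\tau_0$ there is a vector $\zeta\in O(x)$ near $\tau_0$ with $\zeta-\tau\in\RR u$. Lemma~\ref{rules}(iii), applied to $2\tau-\zeta\in T(x)$ and $R_u\zeta\in O(R_ux)$, gives $\tau\in T'(x)$. In the third case, apply Lemma~\ref{rules}(iii) to $\tau$ and $R_u\tau$.

By compactness, there is a finite block of directions that contains, for every pair $(x,\omega)$, some $u$ with $(x\cdot u)(\omega\cdot u)<0$. Small perturbations of the block keep this property. Our list consists of $n$ perturbed copies, chosen so that any $n$ of the directions are linearly independent.

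Suppose that some pair is not strict at the end, and trace it backwards through the list. By cases (2) and (3), at every earlier stage there is a pair with the same $\omega$ that is not strict, and its first entry needs to change only at steps where $\omega\cdot u=0$. There are at most $n-1$ such steps. So the pair stays fixed throughout one of the $n$ blocks, which contradicts case (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The numbers $\inf_{E\in\mathcal E}\rho(E_m)$ increase to a limit $r\le1$. By Lemma~\ref{shell}, it suffices to show that $r=1$. If not, take the list from Lemma~\ref{create} when $r=0$, or from Lemma~\ref{improve} when $r>0$, and let $N$ be its length. Choose $m_i\to\infty$ so that the blocks $u_{m_i+1},\dots,u_{m_i+N}$ tend to this list. Choose $E^i\in\mathcal E$ so that $\rho(E^i_{m_i+N})\to r$. The sequence $(E^i_{m_i})$ is round by Lemma~\ref{shell}, and $\liminf\rho(E^i_{m_i})\ge r$. Hence $\liminf\rho(E^i_{m_i+N})>r$, a contradiction.
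\end{proof}

\section{Every regular function can be reached}\label{S4}

We return to the notation of Section~\ref{S1}, and write $w=w_f=w_{f_m}$. Levels $t$ range over $(0,\|f\|_\infty)$. Put $\Phi(s)=\sqrt{1+s^2}-1$ and
$$J_f(t)=\int_{\Sigma_t}\sqrt{1+v^2}\,d\HH,\qquad J_\infty(t)=\sqrt{\beta(t)^2+w(t)^2}.$$
The triangle and isoperimetric inequalities give $J_{f_m}\ge J_\infty$. By \eqref{coarea},
$$\int_{\{a<f<b\}}\Phi(|\nabla f|)\,dx=\int_a^b(J_f-w)\,dt.$$
So the P\'olya--Szeg\H{o} inequality, applied to truncations of $f$, shows that $J_{f_m}(t)$ is nonincreasing in $m$ for almost every $t$.

Call a universal sequence {\em optimal} for $f$ if $J_{f_m}\to J_\infty$ almost everywhere. This can be tested with the single functional
$$\mathcal A(f)=\int_{\RR^n}\min(f,1)^p\,\Phi(|\nabla f|)\,dx=\int\min(t,1)^p\,(J_f-w)\,dt .$$
It is finite and continuous on $W^{1,p}$, since the first integrand is at most $f^p+|\nabla f|^p$. A universal sequence is optimal exactly when $\mathcal A(f_m)$ tends to $\mathcal A_\infty=\int\min(t,1)^p(J_\infty-w)\,dt$.

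\begin{lemma}\label{opt}
Along an optimal sequence, $\|\nabla f_m\|_p^p\to\mathcal I_p(f)$. If $f$ is co-area regular, then $f_m\to f^*$ in $W^{1,p}$.
\end{lemma}

\begin{proof}
By the P\'olya--Szeg\H{o} inequality, the integrals
\begin{equation}\label{tails}
\int(|\nabla f_m|^p-\Lambda)_+\qquad\text{and}\qquad\int_{\{f_m\le a\}}|\nabla f_m|^p
\end{equation}
are small, uniformly in $m$, when $\Lambda$ is large and $a>0$ is small.

Fix a typical level $t$, and integrate over $\partial^*\{f_m>t\}$. With $e=(\beta,w)/J_\infty$, we have
$$\int\frac{(\beta v-w)^2}{2J_\infty^2\sqrt{1+v^2}}\,d\HH\le\int\big(|(1,v)|-e\cdot(1,v)\big)\,d\HH\le J_{f_m}-J_\infty\to0 .$$
By the Cauchy--Schwarz inequality, $\int|v-w/\beta|\,d\HH\to0$. Also, the area of this surface tends to $\beta$ by Theorem~\ref{T1}. The function $v\mapsto v\min(v^{-p},\Lambda)$ is Lipschitz, so \eqref{coarea} and dominated convergence give
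$$\int_{\{f_m>a\}}\min(|\nabla f_m|^p,\Lambda)\,dx\to\int_a^{\|f\|_\infty}\min\big((\beta/w)^p,\Lambda\big)\,w\,dt .$$
The first assertion now follows from \eqref{tails}.

Suppose that $f$ is regular. Then $w=w_{f^*}$, so $J_\infty=J_{f^*}$. Put $g=(f-a)_+$ and $\Psi(z)=\Phi(|z|)$. Then $\int\Psi(\nabla g_m)\to\int\Psi(\nabla g^*)$. The gradients $\nabla g_m$ are uniformly integrable, and they vanish outside the sets $\{f_m>a\}$, which tend in $L^1$ to a ball. Hence $\nabla g_m\to\nabla g^*$ weakly in $L^1$. Since $\nabla\Psi$ is bounded,
$$\int\big(\Psi(\nabla g_m)-\Psi(\nabla g^*)-\nabla\Psi(\nabla g^*)\cdot(\nabla g_m-\nabla g^*)\big)\,dx\to0 .$$
By the strict convexity of $\Psi$, the gradients converge in measure. By \eqref{tails} and Vitali's theorem, they converge in $L^p$. Letting $a\to0$ and using \eqref{tails} again completes the proof.
\end{proof}

To produce optimal sequences, we show that a function which nearly agrees at the two ends of most chords is nearly constant. Measure lines $\ell=y+\RR u$ by $d\ell=dy\,du$, where $du$ is the uniform probability on $\SS^{n-1}$. For a set $E$ of finite volume and perimeter, let $k(\ell)$ be the number of points of $\partial^*E$ on $\ell$. For a Borel function $g\colon\partial^*E\to[0,1]$, put
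$$\mathcal D(E,g)=\int_{\{k=2\}}\big(g(x_1)-g(x_2)\big)^2\,d\ell,\qquad\text{where }\{x_1,x_2\}=\partial^*E\cap\ell .$$

\begin{lemma}\label{chords}
Suppose that $E^j$ tends in $L^1$ to a ball $K$, that $\Per(E^j)\to\Per(K)>0$, and that $\mathcal D(E^j,g_j)\to0$. Then
$$\iint_{\partial^*E^j\times\partial^*E^j}\big(g_j(x)-g_j(x')\big)^2\,d\HH\,d\HH\to0.$$
\end{lemma}

\begin{proof}
Apply the area formula to the projection along $u$, and then to the radial projection from $x$. This gives the two-point formula of Blaschke--Petkantschin type
\begin{equation}\label{BP}
\int\sum_{\substack{x,x'\in\partial^*E\cap\ell\\ x\ne x'}}\varphi(x,x')\,d\ell=\iint\varphi\,N\,d\HH\,d\HH,
\end{equation}
in which the sum runs over ordered pairs, and
$$N=\frac{2}{n\kappa_n}\,\frac{|\nu(x)\cdot e|\,|\nu(x')\cdot e|}{|x-x'|^{n-1}},\qquad e=\frac{x'-x}{|x'-x|}.$$
Put $\theta(s)=\min(s,1)^n$. Then $M=\theta(|x-x'|)N$ is a bounded continuous function of the two points and their normals.

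By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, the distribution of $(x,\nu(x))$ under $\HH$ on $\partial^*E^j$ converges to the one on $\partial K$, when tested against bounded continuous functions. The same is then true of the product measures. Let $\lambda_j(\ell)$ and $\lambda(\ell)$ be the lengths of $E^j\cap\ell$ and $K\cap\ell$. Using \eqref{BP} for $K$, we get
\begin{equation}\label{total}
\iint_{\partial^*E^j\times\partial^*E^j}M\,d\HH\,d\HH\to2\int\theta(\lambda)\,d\ell .
\end{equation}

Now $\lambda_j\to\lambda$ in $L^1(d\ell)$. For almost every line, $k_j$ is even, and $k_j\ge2$ if $\lambda_j>0$. By Crofton's formula and the convergence of perimeters, $\int k_j\,d\ell$ tends to twice the measure of $\{\lambda>0\}$. So the measure of $\{\lambda>0,\ k_j\ne2\}$ tends to $0$.

Let $G_j$ be the set of pairs $(x,x')$ whose line has $k_j=2$. For these pairs, $|x-x'|=\lambda_j$. By \eqref{BP}, the integral of $M$ over $G_j$ is $2\int_{\{k_j=2\}}\theta(\lambda_j)\,d\ell$, whose lower limit is at least the right side of \eqref{total}. Hence the integral of $M$ over the complement of $G_j$ tends to $0$. The hypothesis on $\mathcal D$ takes care of $G_j$ itself, and we conclude that
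$$\iint M\,\big(g_j(x)-g_j(x')\big)^2\,d\HH\,d\HH\to0.$$
Finally, $M>0$ off the diagonal of $\partial K\times\partial K$. By the convergence of the product measures, the upper limit of the measure of the closed set $\{M\le\delta\}$ tends to $0$ with $\delta$. The lemma follows.
\end{proof}

Lemma~\ref{chords} will show that $v$ is nearly constant on most of each level surface. We must also prevent $v$ from concentrating on a set of small area, which would imitate an irregular function in the limit. Star-shapedness does this.

\begin{lemma}\label{random}
Suppose that the level sets of $f$ are bounded, or that $x\cdot\nabla f<0$ almost everywhere on $\{\nabla f\ne0\}$. Then almost every sequence is optimal for $f$.
\end{lemma}

\begin{proof}
Let $u$ be generic for $f$, and put $f'=\s_uf$. For almost every $t$, formula \eqref{area} then applies to all of $\Sigma_t$. By Lemma~\ref{inv} the same is true for $f'$. We make two estimates for this single step.

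For $x\in X(y,t)$, put $z(x)=(\nabla_yf,|\partial_uf|,1)/|\partial_uf|$. Then $|z|\ge1$ and $J_f(t)=\int\sum_X|z|\,dy$. The last coordinate of the unit vector $\hat z=z/|z|$ is $g=(1+|\nabla f|^2)^{-1/2}$. By \eqref{sum}, the vectors $\sum_{X'}z'$ and $\sum_Xz$ differ only in the middle coordinate, which counts the points. The two vectors $z'$ are equal, so
$$\sum_{X'}|z'|=\Big|\sum_{X'}z'\Big|\le\Big|\sum_Xz\Big|\le\sum_X|z| .$$
When $X=\{x_1,x_2\}$, the gap in the last inequality is
$$\frac{|z_1||z_2|\,|\hat z_1-\hat z_2|^2}{|z_1|+|z_2|+|z_1+z_2|}\ge\frac14\big(g(x_1)-g(x_2)\big)^2 .$$
Integrating over $y$, $t$ and $u$, we obtain the first estimate,
\begin{equation}\label{drop}
\mathcal A(f)-\int\mathcal A(\s_uf)\,du\ge\frac14\int\min(t,1)^p\,\mathcal D(\{f>t\},g)\,dt .
\end{equation}

Next put $\psi=-x\cdot\nabla f$. The derivative $\partial_uf$ is positive at the left endpoints of the section and negative at the right endpoints. Therefore
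$$\sum_X\frac{\psi}{|\partial_uf|}=F(y,t)-y\cdot\sum_X\frac{\nabla_yf}{|\partial_uf|},$$
where $F$ is the section length. By \eqref{sum}, the right side is the same for $f'$. So the common value of $\psi'$ on $X'$ is the mean of $\psi$ over $X$ with weights $1/|\partial_uf|$. Jensen's inequality, \eqref{area} and \eqref{sum} give the second estimate: for almost every $t$ and all $\eps>0$,
\begin{equation}\label{jensen}
\int_{\Sigma'_t}(\eps-\psi')_+\,v'\,d\HH\le\int_{\Sigma_t}(\eps-\psi)_+\,v\,d\HH .
\end{equation}

Now choose the directions independently and uniformly. Almost surely, the sequence is rich, each $u_{m+1}$ is generic for $f_m$, and
\begin{equation}\label{D0}
\mathcal D(\{f_m>t\},g)\to0\quad\text{for almost every }t.
\end{equation}
Indeed, by \eqref{drop}, the sum of these quantities over $m$ has finite weighted integral in $t$, in expectation. Here and below, $g$, $v$ and $\psi$ are formed from $f_m$. Fix such a sequence, and write $\Sigma^m$ for $\partial^*\{f_m>t\}$.

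Fix $a>0$, and let $r$ be the radius of $\{f^*>a\}$. Since $|\{f_m>a\}\setminus rB|\to0$, formula \eqref{coarea} gives a subsequence along which
\begin{equation}\label{tight}
\int_{\Sigma^m\setminus rB}v\,d\HH\to0\quad\text{for almost every }t>a .
\end{equation}
As $J_{f_m}(t)$ is monotone in $m$, it suffices to work along this subsequence.

Fix a typical $t>a$. There is an $m_0$ such that $\psi>0$ almost everywhere on $\Sigma^{m_0}$. Under the second hypothesis of the lemma, $m_0=0$ will do. Under the first, this follows from Theorem~\ref{T2} after scaling, because $\psi=(x\cdot\nu)|\nabla f_m|$. By \eqref{jensen}, for $m\ge m_0$,
$$\int_{\Sigma^m\cap\{\psi<\eps/2\}}v\,d\HH\le\frac2\eps\int_{\Sigma^{m_0}}(\eps-\psi)_+\,v\,d\HH\le2\int_{\Sigma^{m_0}\cap\{\psi<\eps\}}v\,d\HH .$$
The right side tends to $0$ with $\eps$. At points of $rB$ where $v>\Lambda$, we have $\psi<r/\Lambda$. Together with \eqref{tight}, this shows that
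\begin{equation}\label{nospike}
\lim_{\Lambda\to\infty}\ \limsup_{m\to\infty}\int_{\Sigma^m}(v-\Lambda)_+\,d\HH=0 .
\end{equation}

By Theorem~\ref{T1} and \eqref{D0}, Lemma~\ref{chords} applies to the sets $\{f_m>t\}$. For fixed $\Lambda$, the truncation $\min(v,\Lambda)$ is a Lipschitz function of $g=v/\sqrt{1+v^2}$. So its $L^1(\Sigma^m)$ distance from its mean tends to $0$. That mean is at most $w/\HH(\Sigma^m)$, and therefore
$$J_{f_m}(t)\le\sqrt{\HH(\Sigma^m)^2+w^2}+o(1)+\int_{\Sigma^m}(v-\Lambda)_+\,d\HH .$$
Theorem~\ref{T1} and \eqref{nospike} now give $J_{f_m}(t)\to J_\infty(t)$. Since $a$ was arbitrary, the sequence is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Section~\ref{S1} and Lemmas~\ref{opt} and~\ref{random}, it remains only to find, for arbitrary $f$, an optimal ordering of $\Omega$.

Let $h$ be any iterated symmetral of $f$. By Lemma~\ref{inv}, it has the same $J_\infty$ and $\mathcal A_\infty$ as $f$. The function $\s_{e_n}\cdots\s_{e_1}h$ is even in each coordinate and nonincreasing in each $|x_j|$, so it satisfies the second hypothesis of Lemma~\ref{random}. Thus, for each $\eps>0$, some finite list of directions takes $h$ to a function with $\mathcal A<\mathcal A_\infty+\eps$. By Burchard's continuity theorem, every sufficiently close list does the same. So the list can be made of distinct elements of $\Omega$ that avoid any given finite set.

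Enumerate $\Omega$, and enumerate a countable dense family of finite lists of directions. Build the ordering in stages, never repeating a direction. At stage $k$, append
\begin{itemize}
\item the first unused element of $\Omega$;
\item a block within $1/k$ of the $k$th list;
\item a block that brings $\mathcal A$ below $\mathcal A_\infty+1/k$.
\end{itemize}
The resulting sequence is an ordering of $\Omega$. It is rich, hence universal, and $\mathcal A(f_m)\to\mathcal A_\infty$. So it is optimal.
\end{proof}

\section{Some open questions}

Theorems~\ref{T1} and~\ref{T2} provide sequences that work for all sets at once, while the sequences in Theorem~\ref{T3} are found for one function at a time. Is there a single sequence along which $f_m\to f^*$ in $W^{1,p}$ for every co-area regular $f$? Can the boundedness assumption in part (d) be dropped?

The proof of Theorem~\ref{T2} waits for nearly orthogonal blocks of directions, and it gives no estimate for $m_0$. Does the theorem hold for every universal sequence, in particular for those of Klain \cite{Klain}? How many symmetrizations are needed, in terms of $n$, $r_0$ and $\eps$?

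\begin{thebibliography}{99}

\bibitem{Alberti} G. Alberti, Rank one property for derivatives of functions with bounded variation, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 239--274.

\bibitem{AL} F. J. Almgren and E. H. Lieb, Symmetric decreasing rearrangement is sometimes continuous, J. Amer. Math. Soc. 2 (1989), 683--773.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.

\bibitem{BBGV} G. Bianchi, A. Burchard, P. Gronchi and A. Vol\v ci\v c, Convergence in shape of Steiner symmetrizations, Indiana Univ. Math. J. 61 (2012), 1695--1710.

\bibitem{BGG} G. Bianchi, R. J. Gardner and P. Gronchi, Convergence of symmetrization processes, Indiana Univ. Math. J. 71 (2022), 785--817.

\bibitem{BKLYZ} G. Bianchi, D. A. Klain, E. Lutwak, D. Yang and G. Zhang, A countable set of directions is sufficient for Steiner symmetrization, Adv. in Appl. Math. 47 (2011), 869--873.

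\bibitem{Bu} A. Burchard, Steiner symmetrization is continuous in $W^{1,p}$, Geom. Funct. Anal. 7 (1997), 823--860.

\bibitem{BC} A. Burchard and G. R. Chambers, Perimeter under multiple Steiner symmetrizations, arXiv:1209.4521.

\bibitem{BF} A. Burchard and M. Fortier, Random polarizations, Adv. Math. 234 (2013), 550--573.

\bibitem{CF} A. Cianchi and N. Fusco, Steiner symmetric extremals in P\'olya--Szeg\H{o} type inequalities, Adv. Math. 203 (2006), 673--728.

\bibitem{CD} D. Coupier and Yu. Davydov, Random symmetrizations of convex bodies, Adv. in Appl. Probab. 46 (2014), 603--621.

\bibitem{Klain} D. A. Klain, Steiner symmetrization using a finite set of directions, Adv. in Appl. Math. 48 (2012), 340--353.

\bibitem{Klartag} B. Klartag, Rate of convergence of geometric symmetrizations, Geom. Funct. Anal. 14 (2004), 1322--1338.

\bibitem{Mani} P. Mani-Levitska, Random Steiner symmetrizations, Studia Sci. Math. Hungar. 21 (1986), 373--378.

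\bibitem{MSY} E. Milman, S. Shabelman and A. Yehudayoff, Fixed and periodic points of the intersection body operator, arXiv:2408.08171.

\bibitem{Ulivelli} J. Ulivelli, Iterated Steiner symmetrization of convex bodies always converges in shape, arXiv:2611.21167.

\bibitem{VS1} J. Van Schaftingen, Approximation of symmetrizations and symmetry of critical points, Topol. Methods Nonlinear Anal. 28 (2006), 61--85.

\bibitem{VS2} J. Van Schaftingen, Anisotropic symmetrization, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 539--565.

\bibitem{Volcic} A. Vol\v ci\v c, Random Steiner symmetrizations of sets and functions, Calc. Var. Partial Differential Equations 46 (2013), 555--569.

\end{thebibliography}

\end{document}
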